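\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\Zt}{\mathbb{Z}_3}

\title{The Frank number of every $3$-edge-connected graph is at most $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An edge is deletable in an orientation of a graph if the digraph obtained by removing it is strongly connected. The Frank number of a $3$-edge-connected graph is the least number of orientations needed to make each edge deletable at least once. Bar\'at and Bl\'azsik showed that five orientations always suffice, and Goedgebeur, M\'a\v{c}ajov\'a and Renders showed that four do. We prove that three suffice, using a recent theorem of Jafari on $\Zt$-connectivity. This confirms the conjecture of H\"orsch and Szigeti, and the Petersen graph shows that the bound is best possible.
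\end{abstract}

\section{Introduction}

All graphs are finite. Our results concern simple graphs, but contractions in the proofs may create loops and parallel edges. A digraph is {\it $k$-arc-connected} if at least $k$ arcs leave every nonempty proper set of vertices. For $k=1$ it is called {\it strongly connected}. The starting point of the subject is the following classical result \cite{nw}.

\begin{theorem}[Nash-Williams]
The graphs that have a $k$-arc-connected orientation are exactly the $2k$-edge-connected graphs.
\end{theorem}

An edge $e$ of $G$ is {\it deletable} in an orientation $O$ if $O-e$ is strongly connected. So a $4$-edge-connected graph has an orientation in which all edges are deletable, while an edge in a cut of size at most $2$ is never deletable. For the case in between, H\"orsch and Szigeti \cite{hs} defined the {\it Frank number} $F(G)$ of a $3$-edge-connected graph $G$. It is the smallest size of a family of strongly connected orientations of $G$ such that each edge is deletable in some member of the family.

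They proved that $F(G)\le 7$, that the Petersen graph has Frank number $3$, and that $F(G)\le 3$ if every $3$-edge-cut of $G$ is trivial. They conjectured that $F(G)\le 3$ always holds. Bar\'at and Bl\'azsik \cite{bb5} obtained $F(G)\le 5$ from Jaeger's $8$-flow theorem. Goedgebeur, M\'a\v{c}ajov\'a and Renders \cite{gmr} obtained $F(G)\le 4$ from Seymour's $6$-flow theorem, and to our knowledge this is the best bound so far. Our main result settles the conjecture.

\begin{theorem}\label{t:main}
Every $3$-edge-connected graph $G$ satisfies $F(G)\le 3$.
\end{theorem}

As in \cite{bb5,gmr}, our orientations come from flows. We rely on the observation of \cite{gmr} that arcs of value $1$ are deletable, and on their idea of combining a $3$-flow with a $2$-flow. The difference is that our $2$-flow runs along a $2$-factor and that our flows may vanish on some edges outside it. To keep those edges apart we use a theorem from a recent preprint of Jafari \cite{jafari}, quoted below as Theorem~\ref{t:jafari}.

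Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:main} we construct a suitable $\Zt$-flow, derive three orientations from it, and prove Theorem~\ref{t:main}. We close with a short discussion and a question.

\section{Preliminaries}\label{sec:pre}

For a set $X$ of vertices, $\delta(X)$ is the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$. If $X$ is nonempty and proper, then $\delta(X)$ is a {\it cut} with {\it sides} $X$ and $V-X$. A {\it $k$-cut} has exactly $k$ edges, and a cut is {\it trivial} if one of its sides is a single vertex. Two sets $X,Y$, or their cuts, {\it cross} if $X\cap Y$, $X-Y$, $Y-X$ and $V-(X\cup Y)$ are all nonempty. We write $G/X$ for the graph in which the vertex set $X$ is shrunk to one vertex, and $G/Z$ for the graph in which the edge set $Z$ is contracted. In a digraph, $d^+(X)$ is the number of arcs leaving $X$.

In a strongly connected orientation, a vertex of degree $3$ has either one entering arc or one leaving arc. We call this edge {\it special} at the vertex. It is not deletable.

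It is enough to consider cubic graphs, by the following fact from \cite{quest}; see also \cite{hs}.

\begin{fact}\label{f:cubic}
For every $3$-edge-connected graph $G$ there is a $3$-edge-connected cubic graph $G^*$ with $F(G)\le F(G^*)$.
\end{fact}

The next two lemmas are standard. The second one is Frank's way of deriving the theorem of Nash-Williams from submodular flows.

\begin{lemma}\label{l:glue}
Let $D$ be a digraph and let $d^+(X)=1$. If $D/X$ and $D/(V-X)$ are strongly connected, then so is $D$.
\end{lemma}

\begin{proof}
Suppose that no arc leaves the nonempty proper set $Y$. Then $\delta(Y)$ is not a cut of either contraction, so $Y$ crosses $X$. Now $\delta(X\cap Y)$ and $\delta(X\cup Y)$ are cuts of the contractions, whence $2\le d^+(X\cap Y)+d^+(X\cup Y)\le d^+(X)+d^+(Y)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:mixed}
Let a mixed graph consist of some arcs and a set $Z$ of undirected edges. Suppose that $d^+(Y)+\frac12|\delta(Y)\cap Z|\ge 2$ for every nonempty proper set $Y$. Then $Z$ can be oriented so that the resulting digraph is $2$-arc-connected.
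\end{lemma}

\begin{proof}
Orient $Z$ arbitrarily and call the whole digraph $D$. Consider the vectors $\xi\in[0,1]^Z$ that satisfy
\[
\xi(\text{arcs of $Z$ leaving }Y)-\xi(\text{arcs of $Z$ entering }Y)\le d_D^+(Y)-2
\]
for all nonempty proper $Y$. The right-hand side is integral and submodular on crossing pairs, so these vectors form an integral polytope by the theorem of Edmonds and Giles \cite{eg}. It contains $\xi\equiv\frac12$ by hypothesis. Take an integral point and reverse the arcs with $\xi=1$.
\end{proof}

Flows are taken with respect to a reference orientation and may have zero values. An integer flow $f$ {\it induces} an orientation of the edges on which it is nonzero, namely the one in which all values are positive. Every arc of this orientation lies on a directed cycle. If $f$ is nonzero on all three edges at a vertex of degree $3$, then the special edge is the one with the largest $|f|$.

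A {\it lift} of a $\Zt$-flow $\varphi$ is an integer flow $g\equiv\varphi\pmod 3$ with $|g|\le 2$. It vanishes exactly where $\varphi$ does.

\begin{fact}\label{f:lift}
Every $\Zt$-flow $\varphi$ has a lift. If $\varphi(e)\ne0$, then there is a lift with $|g(e)|=1$ and one with $|g(e)|=2$.
\end{fact}

The first statement is due to Tutte \cite{tutte}. For the second, take a directed cycle through $e$ in the orientation induced by a lift, and subtract $3$ along it.

A graph is {\it $\Zt$-connected} \cite{jlpt} if, for every function $V\to\Zt$ with sum zero, some assignment of nonzero elements of $\Zt$ to the edges has this function as its net outflow. It follows directly from the definition that a graph is $\Zt$-connected if it has a $\Zt$-connected subgraph whose contraction leaves a $\Zt$-connected graph. A loopless graph is {\it $\Zt$-reduced} if it has no $\Zt$-connected subgraph with at least two vertices. The following is contained in the density theorem for such graphs in \cite{jafari}.

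\begin{theorem}[Jafari]\label{t:jafari}
A $\Zt$-reduced graph is simple. If it has $p\ge3$ vertices, then it has at most $3p-6$ edges.
\end{theorem}

We obtain our $2$-factor from a result in \cite{ks}.

\begin{theorem}[Kaiser and \v{S}krekovski]\label{t:ks}
Every bridgeless cubic graph has a $2$-factor that meets all inclusion-minimal cuts of size $3$ and $4$.
\end{theorem}

\begin{lemma}\label{l:factor}
Let $m$ be an edge of a $3$-edge-connected cubic graph $G$. There are a perfect matching $M$ containing $m$ and a set $B\subseteq M$ with the following properties, where $C$ is the $2$-factor $G-M$.
\begin{enumerate}
\item[\rm(i)] Every cut contained in $M$ has at least five edges.
\item[\rm(ii)] Every $5$-cut contained in $M$ has exactly four edges in $B$.
\item[\rm(iii)] On every cycle of $C$, the number of vertices covered by $B$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be an end of $m$. Fix a vertex $w$ of $K_4$ and replace each of the other three vertices by a copy of $G-r$, so that the edge to $w$ plays the role of $m$. The resulting cubic graph is $3$-edge-connected, so its $3$-cuts and $4$-cuts are minimal. Apply Theorem~\ref{t:ks} to it. The $2$-factor misses the edge from $w$ to one of the copies, and therefore contains the other two edges leaving that copy. Its restriction to this copy is a $2$-factor $C$ of $G$ that avoids $m$ and meets all $3$-cuts and $4$-cuts. This gives (i).

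Let $T$ be the set of vertices of odd degree in $G/E(C)$. A $T$-join is a set of edges whose vertices of odd degree are exactly those in $T$. Edmonds and Johnson \cite{ej} proved that a nonnegative vector dominates a convex combination of $T$-joins if it has total weight at least $1$ on each cut $\delta(X)$ with $|X\cap T|$ odd. Here these are the cuts of odd size, so by (i) the constant vector $\frac15$ dominates such a combination. Every $T$-join meets every $5$-cut, and every $5$-cut has weight exactly $1$. Hence any $T$-join $J$ occurring in the combination meets every $5$-cut exactly once. Put $B=M-J$.
\end{proof}

Finally, we need a special case of the known structure of minimum cuts \cite{dkl}. A {\it doubled cycle} is a cycle in which each edge is replaced by two parallel edges.

\begin{lemma}\label{l:ring}
Let $H$ be a $4$-regular $4$-edge-connected graph that has a nontrivial $4$-cut. If every nontrivial $4$-cut is crossed by some $4$-cut, then $H$ is a doubled cycle of length at least four.
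\end{lemma}

\begin{proof}
If $d(U)=4$, then the two parts of any partition of $U$ are joined by at least two edges. So a $4$-cut $\delta(Y)$ crossing $\delta(U)$ has exactly two edges inside $U$, exactly two inside $V-U$, and none in $\delta(U)$. Moreover, each of $U\cap Y$ and $U-Y$ is incident with exactly two edges of $\delta(U)$.

Hence there is a partition $V_1,\dots,V_k$ of $V$ with $k\ge4$ in which cyclically consecutive parts are joined by exactly two edges and other pairs of parts by none. Choose $k$ maximum. Suppose that $|V_1|\ge2$, and let the $4$-cut $\delta(Y)$ cross $\delta(V_1)$. It has only two edges outside $V_1$, so it does not split both $V_2$ and $V_k$. Say it does not split $V_2$. Then both edges from $V_2$ to $V_1$ end in the same one of $V_1\cap Y$ and $V_1-Y$, and both edges from $V_k$ to $V_1$ end in the other. Splitting $V_1$ accordingly increases $k$, a contradiction. So all parts are single vertices.
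\end{proof}

\section{Lowering the upper bound to three}\label{sec:main}

The plan is as follows. For a cubic graph whose $3$-cuts are all trivial, we find a $\Zt$-flow $\psi$ that has few zeros outside the $2$-factor $C$. One orientation takes care of the edges of $C$ on which $\psi$ vanishes, and two more take care of all other edges. There is enough freedom to prescribe the behaviour of the three orientations at one vertex, and this allows us to glue along nontrivial $3$-cuts.

\subsection{Contracting a matching}

The first lemma confines the unwanted zeros to a matching. Matchings contain no loops.

\begin{lemma}\label{l:matching}
Let $\Gamma$ be a graph with one or two distinguished vertices, called terminals, and let $B$ be a set of edges. If there are two terminals, assume that they are joined by two edge-disjoint paths. Assume also that every nonempty set $X$ of non-terminals has $d(X)\ge5$, and that at least four edges of $\delta(X)$ are in $B$ when $d(X)=5$. Then there is a matching $Z\subseteq B$, covering no terminal, such that $\Gamma/Z$ is $\Zt$-connected.
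\end{lemma}

\begin{proof}
We use induction on the number of vertices. Call a set $X$ of non-terminals {\it small} if $|X|\ge2$ and $d(X)\le7$. We define a set $W$, a matching $Z_0$ and some {\it protected} vertices of $W$.

{\it Case 1: a small set exists.} Let $W$ be an inclusion-minimal small set, and let $Z_0$ be the matching given by induction for $\Gamma/W$. At most one vertex of $W$ is covered by $Z_0$. Protect this vertex, or an arbitrary vertex of $W$ if there is none.

{\it Case 2: no small set exists.} Let $W=V(\Gamma)$ and $Z_0=\emptyset$, and protect the terminals.

In both cases, let $Z_1\subseteq B$ be an inclusion-maximal matching of $\Gamma[W]$ that covers no protected vertex. It suffices to show that $\Gamma[W]/Z_1$ is $\Zt$-connected, since then $Z=Z_0\cup Z_1$ is as required.

Starting from $\Gamma[W]/Z_1$, contract $\Zt$-connected subgraphs and delete loops until a $\Zt$-reduced graph $Q$ is reached. Its vertices correspond to the parts of a partition of $W$. Let $p$ be the number of parts. If $p=1$, then we are done. Put $b=d(W)$, and note that $\sum_N d(N)=2|E(Q)|+b$, where $N$ runs over the parts and $d$ refers to $\Gamma$.

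Suppose that $p=2$. Then $Q$ has at most one edge. In Case 1 this gives $10\le\sum_N d(N)\le 9$. In Case 2 the hypotheses give at least two edges between the two parts. Both are contradictions.

Suppose that $p\ge3$. By Theorem~\ref{t:jafari},
\begin{equation}\label{e:sparse}
\sum_N\bigl(d(N)-6\bigr)\le b-12 .
\end{equation}
Let $t$ be the number of parts containing a protected vertex, and let $k$ be the sum of $d(N)$ over these parts. The other parts are of three kinds:
\begin{itemize}
\item single vertices with $d(N)=5$, whose number we denote by $a$;
\item single vertices with $d(N)\ge6$;
\item {\it large} parts, with at least two vertices.
\end{itemize}
A large part is not a small set, so it has $d(N)\ge8$ and hence $d(N)\le4(d(N)-6)$. Let $\varepsilon$ be the sum of $d(N)-6$ over the large parts. By \eqref{e:sparse},
\[
\varepsilon\le a+b-12-(k-6t).
\]
A vertex of the first kind is not covered by $Z_1$, and it is incident with at least four non-loop edges of $B$. By the maximality of $Z_1$, each of these leaves $W$, or goes to a protected vertex, or goes to a vertex covered by $Z_1$. A covered vertex lies in a part with at least two vertices. Therefore
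\[
4a\le b+k+4\varepsilon\le b+k+4(a+b-12-k+6t),
\]
that is, $3k\le 5b+24t-48$. In Case 1 we have $b\le7$ and $t=1$, so $3k\le 11$. In Case 2 we have $b=0$ and $t\le2$, so $3k\le0$. However, $k\ge5$ in both cases: in Case 1 the protected part is a set of non-terminals, and in Case 2 so is the union of the unprotected parts. This contradiction completes the proof.
\end{proof}

\subsection{A $\Zt$-flow with scattered zeros}

In this subsection and the next, $G$ is a $3$-edge-connected cubic graph with at least four vertices in which every $3$-cut is trivial. Given an edge $m$ with an end $r$, we take $M$, $B$ and $C$ from Lemma~\ref{l:factor}.

A set $Y$ of vertices is {\it tight} if $\delta(Y)$ consists of exactly four edges, all in $C$. For example, the two ends of an edge of $M$ form a tight set, which we call an {\it $M$-pair}. A vertex of degree $3$ is {\it idle} in a flow if the flow vanishes on all three of its edges.

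\begin{lemma}\label{l:flow}
Let elements of $\Zt$ be assigned to the edges at $r$ so that conservation holds at $r$ and the value of $m$ is nonzero. This assignment extends to a $\Zt$-flow $\psi$ on $G$ with the following properties.
\begin{enumerate}
\item[\rm(A)] If $e\in M$ and $\psi(e)=0$, then $e\in B$ and both ends of $e$ are idle.
\item[\rm(B)] Every cycle of $C$ contains at most one idle vertex.
\item[\rm(C)] If $Y$ is tight and $\psi$ vanishes on $\delta(Y)$, then $Y$ or $V-Y$ is an $M$-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G=K_4$, give the other edge of $M$ the value $1$. The values on the $4$-cycle $C$ are then determined by conservation, and (A)--(C) hold. So assume that $G$ has at least six vertices.

A {\it reduction} of $G$ is a graph $G'$ obtained by shrinking pairwise disjoint tight sets. The new vertices have degree $4$ and are called {\it quartic}. We keep the names $M$, $B$ and $C$ for the surviving edges. Cuts of $G'$ are cuts of $G$, and every component of $C$ in $G'$ is Eulerian. The graph $H=G'/M$ is $4$-regular. It is also $4$-edge-connected, because its cuts are even and have at least three edges. We call its vertices {\it nodes}. A node is a quartic vertex or an $M$-pair, and the tight sets of $G'$ are the sides of the $4$-cuts of $H$.

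\begin{claim}
Let $G'$ be a reduction with at least three nodes, and let $\rho$ be a quartic vertex. Every assignment on $\delta(\rho)$ that satisfies conservation and is not identically zero extends to a $\Zt$-flow on $G'$ that satisfies {\rm(A)} and the following.
\begin{enumerate}
\item[\rm(B$'$)] Every component of $C$ has at most one idle vertex, and the component of $\rho$ has none.
\item[\rm(C$'$)] If $Y$ is tight, $\rho\notin Y$, and the flow vanishes on $\delta(Y)$, then $Y$ is an $M$-pair.
\end{enumerate}
\end{claim}

The lemma follows from the Claim. Extend the given assignment to the other end of $m$, respecting conservation there, and shrink the two ends of $m$ to $\rho$. The values on $\delta(\rho)$ are not all zero, since the value of $m$ is nonzero.

We prove the Claim by induction on the number of nodes. By Lemma~\ref{l:ring}, one of the following three cases occurs.

\medskip\noindent{\bf Case 1.} {\it Some nontrivial $4$-cut of $H$ is crossed by no $4$-cut of $H$.}

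Let $X$ be its side not containing $\rho$. Apply induction to $G'/X$ and $\rho$. By (C$'$), the resulting flow is not identically zero on $\delta(X)$. Now apply induction to $G'/(V-X)$, with the shrunk vertex in the role of $\rho$ and with these values on $\delta(X)$. The two flows combine to a flow on $G'$ that satisfies (A).

A component of $C$ that meets $\delta(X)$ has no idle vertex in $X$, and its vertices outside $X$ lie in a single component of $C$ in $G'/X$. Every other component is unchanged in one of the two contractions. This gives (B$'$). Finally, a tight set avoiding $\rho$ does not cross $X$, so it is a tight set of one of the two contractions. This gives (C$'$).

\medskip\noindent{\bf Case 2.} {\it $H$ is a doubled cycle with nodes $n_0=\rho,n_1,\dots,n_k$, where $k\ge3$.}

Let $L_i$ be the pair of edges between $n_i$ and $n_{i+1}$, with indices modulo $k+1$, and direct both edges towards $n_{i+1}$. Suppose that $n_i$ is an $M$-pair. Then each of its two vertices has one edge in $L_{i-1}$ and one in $L_i$, for otherwise its edge of $M$ and $L_{i+1}$ would form a nontrivial $3$-cut of $G$. So we can call one edge of each $L_i$ {\it upper}, in such a way that the two upper edges at any $M$-pair have a common end.

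The prescribed values on $L_0$ and on $L_k$ have the same sum $\sigma$. Let $t_0$ and $t_k$ be the values on their upper edges. Any choice of $t_1,\dots,t_{k-1}\in\Zt$ defines a flow: put $t_i$ on the upper edge of $L_i$, put $\sigma-t_i$ on the other edge, and put $\pm(t_i-t_{i-1})$ on the edge of $M$ in $n_i$, if there is one. We choose the $t_i$ so that $t_i\ne t_{i-1}$ for $1\le i\le k$ and the flow vanishes on at most one $L_i$.

If $\sigma\ne0$, the second condition is automatic and the first is easily met. If $\sigma=0$, then by symmetry we may assume $t_0\ne0$. Put $t_i=(-1)^it_0$ for $i<k$, and if this gives $t_{k-1}=t_k$, change $t_{k-1}$ to $0$.

No edge of $M$ has value zero, so (A) and (B$'$) hold. Every $4$-cut of $H$ is a union of two of the sets $L_i$, so (C$'$) holds.

\medskip\noindent{\bf Case 3.} {\it Every $4$-cut of $H$ is trivial.}

Here (C$'$) only requires that every quartic vertex is incident with an edge of nonzero value.

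Let $K_\rho$ be the component of $C$ containing $\rho$. An Euler tour of $K_\rho$ splits into two closed trails $W_1,W_2$ starting at $\rho$. By renaming and reversing them, we may assume that the first edge of $W_2$ has a nonzero prescribed value. Traverse $W_1$ and then $W_2$. For each quartic vertex $q\ne\rho$ of $K_\rho$, {\it mark} the edge by which $q$ is entered for the second time. The only edge at $\rho$ that can be marked is the first edge of $W_2$. The unmarked edges of $K_\rho-\rho$ are exactly those by which a vertex is entered for the first time. Hence they form a spanning forest of $K_\rho-\rho$ with one or two trees.

Form $\Gamma$ from $G'-\rho$ by contracting each of these trees to a terminal and each other component of $C$ to a non-terminal. The edges of $\Gamma$ are the edges of $M$ and the marked edges not at $\rho$. We check the hypotheses of Lemma~\ref{l:matching}.

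The cut of a set of non-terminals is a cut of $G$ contained in $M$, so Lemma~\ref{l:factor}(i) and (ii) apply to it. Suppose that there are two terminals and that some cut of $\Gamma$ with at most one edge separates them. Its sides give a partition $Y_1,Y_2$ of $V(G')-\rho$ with $d(Y_1)+d(Y_2)\le6$. Both $\delta(Y_i)$ are then $3$-cuts of $G$, so both $Y_i$ are single vertices of degree $3$. They form an $M$-pair, and $H$ has only two nodes, a contradiction.

So Lemma~\ref{l:matching} gives a matching $Z\subseteq B$ of $\Gamma$ that covers no terminal and for which $\Gamma/Z$ is $\Zt$-connected. Thus we can assign values to the edges of $\Gamma$, nonzero outside $Z$, such that conservation holds at every vertex of $\Gamma$ when the prescribed values on $\delta(\rho)$ are included. Indeed, we first do this in $\Gamma/Z$, and then conservation determines the values on $Z$. Conservation also determines the values on the one or two trees. Every marked edge has a nonzero value, and $K_\rho$ has no idle vertex.

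It remains to treat a component $K\ne K_\rho$ of $C$. Since $Z$ is a matching of $\Gamma$, at most one vertex of $K$ is incident with an edge of $M$ of value zero. Let $v$ be this vertex, or any vertex of degree $3$ in $K$ if there is none. Follow an Euler tour of $K$ from $v$. Give the value $0$ to its last edge, and the value $1$ to each edge by which a quartic vertex is entered for the second time. The remaining edges form a spanning tree of $K$, and conservation determines their values. If the edge of $M$ at $v$ has value zero, then $v$ is idle by conservation at $v$. Now (A), (B$'$) and (C$'$) hold.
\end{proof}

\subsection{The three orientations}

We now prove the bound for $G$, in a form that prescribes what happens at one vertex.

\begin{proposition}\label{p:rooted}
Let $r$ be a vertex of $G$. Let $s_1,s_2,s_3\in\delta(r)$, not necessarily distinct, and let $c:\delta(r)\to\{1,2,3\}$ satisfy $s_{c(e)}\ne e$ for every $e\in\delta(r)$. Then $G$ has strongly connected orientations $O_1,O_2,O_3$ such that
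\begin{itemize}
\item every edge of $G$ is deletable in at least one of them;
\item $s_i$ is the special edge at $r$ in $O_i$, for $i=1,2,3$;
\item every $e\in\delta(r)$ is deletable in $O_{c(e)}$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $c$ is not constant. After permuting the indices $1,2,3$, we can name the edges at $r$ by $x,y,m$ so that one of the following holds.
\begin{itemize}
\item[(a)] $c(x)=1$, $c(m)=2$, $c(y)=3$. Then $s_1\in\{y,m\}$, $s_2\in\{x,y\}$ and $s_3\in\{x,m\}$.
\item[(b)] $c(x)=c(y)=1$, $c(m)=2$, $s_1=m$ and $s_2=y$. Here $s_3$ is arbitrary.
\end{itemize}
The data thus select one row of Table~\ref{tab:root}, and with it two integers $\ell_x,\ell_y$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
case & $(s_1,s_2)$ & $(\ell_x,\ell_y)$ & choice of lift & $|f_1|$ on $x,y,m$ & $|f_2|$ on $x,y,m$\\ \hline
(a) & $(y,x)$ & $(0,-1)$ & $|g(y)|=1$ & $1,3,2$ & $3,2,1$\\
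(a) & $(m,y)$ & $(0,2)$ & $|g(y)|=2$ & $1,3,4$ & $3,5,2$\\
(a) & $(y,y)$ & $(1,2)$ & $|g(y)|=2$ & $1,3,2$ & $4,5,1$\\
(a) & $(m,x)$ & $(1,-1)$ & $|g(m)|=2$ & $1,3,4$ & $4,2,2$\\
(b) & $(m,y)$ & $(0,1)$ & $|g(y)|=1$ & $1,1,2$ & $3,4,1$\\ \hline
\end{tabular}
\caption{The values at the vertex $r$.}
\label{tab:root}
\end{table}

Take $M$, $B$ and $C$ for the edge $m$. Choose a reference orientation in which every cycle of $C$ is directed, and let $\gamma$ be the flow that equals $1$ on $C$ and $0$ on $M$. Since $\ell_x\not\equiv\ell_y\pmod 3$, Lemma~\ref{l:flow} gives a $\Zt$-flow $\psi$ with $\psi(x)\equiv\ell_x+1$ and $\psi(y)\equiv\ell_y+1$ that satisfies (A)--(C). Let $Z$ be the set of edges of $M$ on which $\psi$ vanishes.

Let $g$ be a lift of $\psi-\gamma$, chosen by Fact~\ref{f:lift} as in the fourth column of Table~\ref{tab:root}. Using $|g(x)-g(y)|=|g(m)|\le2$, we see that $g(x)=\ell_x$ and $g(y)=\ell_y$ in each row. Put
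\[
f_1=2g-\gamma,\qquad f_2=g+3\gamma .
\]
Both flows vanish exactly on $Z$. Their values on $C$ are listed in Table~\ref{tab:levels}. Define
\[
F_1=\{e\in C: g(e)\in\{0,1\}\},\quad
F_2=M\cup\{e\in C: g(e)=-2\},\quad
F_3=\{e\in C:\psi(e)=0\}.
\]
These three sets partition $E(G)$, and $e\in F_{c(e)}$ for each $e\in\delta(r)$. We construct $O_i$ so that all edges of $F_i$ are deletable in it.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$g(e)$ & $-2$ & $-1$ & $0$ & $1$ & $2$\\ \hline
$\psi(e)$ & $2$ & $0$ & $1$ & $2$ & $0$\\
$f_1(e)$ & $-5$ & $-3$ & $-1$ & $1$ & $3$\\
$f_2(e)$ & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline
$e$ belongs to & $F_2$ & $F_3$ & $F_1$ & $F_1$ & $F_3$\\ \hline
\end{tabular}
\caption{The five types of edges $e$ of $C$.}
\label{tab:levels}
\end{table}

\medskip\noindent{\bf The orientations $O_1$ and $O_2$.}
Let $i\in\{1,2\}$. Give $G-Z$ the orientation induced by $f_i$, double every arc that is not in $F_i$, and leave $Z$ undirected. We verify the hypothesis of Lemma~\ref{l:mixed}. Only sets $Y$ with $d^+(Y)\le1$ need attention.

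If no arc leaves $Y$, then by conservation no arc enters $Y$. So $\delta(Y)\subseteq Z\subseteq M$, and $\delta(Y)$ has at least five edges by Lemma~\ref{l:factor}(i).

Suppose that exactly one arc $e$ leaves $Y$. Then $e\in F_i$, and we need two edges of $Z$ in $\delta(Y)$. There are two possibilities.
\begin{itemize}
\item $|f_i(e)|=1$. Then exactly one arc enters $Y$. If $\delta(Y)$ had at most one edge of $Z$, it would be a $3$-cut containing an edge of $Z$. By (A) it would consist of the edges at an idle vertex, and so $e\in F_3$, a contradiction.
\item $i=2$, $e\in M$ and $|f_2(e)|=2$. Then at most two arcs enter $Y$. As $f_2$ is positive on $C$, any cycle of $C$ meeting $\delta(Y)$ would give another leaving arc. Hence $\delta(Y)\subseteq M$. By Lemma~\ref{l:factor}(i) it has at least five edges, and at least two of them are in $Z$.
\end{itemize}
So Lemma~\ref{l:mixed} orients $Z$ and gives a $2$-arc-connected digraph. Let $O_i$ be the corresponding orientation of $G$. The edges of $F_i$ were not doubled, so they are deletable in $O_i$. The last two columns of Table~\ref{tab:root} show that $s_i$ is special at $r$.

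\medskip\noindent{\bf The orientation $O_3$.}
By Lemma~\ref{l:factor}(iii), we can add edges of $C$ to $B$ to obtain a union of vertex-disjoint cycles. Let $\beta$ be a flow with values $\pm1$ on these cycles and $0$ elsewhere. By (A), the edge of $M$ at an idle vertex is in $B$. Hence $\beta$ is nonzero on exactly one of the two edges of $C$ at that vertex. By (B), we can choose a flow $\gamma'$, equal to $\gamma$ or to $-\gamma$ on each cycle of $C$, such that $\gamma'=-\beta$ on all these edges. The flow
\[
f_3=2\beta+\gamma'
\]
has $|f_3|=2$ on $Z$ and $|f_3|\in\{1,3\}$ on $C$. Moreover,
\begin{equation}\label{e:idle}
|f_3|=1\ \text{ on both edges of $C$ at every idle vertex.}
\end{equation}

Let $h$ be a lift of $\psi$ or of $-\psi$. In $O_3$, the edges with $\psi\ne0$ get the orientation induced by $h$. The remaining edges, which form $F_3\cup Z$, get the orientation induced by $f_3$.

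Let $Y$ be a nonempty proper set such that either no arc leaves $Y$, or the only leaving arc is some $e\in F_3$. Each arc with $\psi\ne0$ lies on a directed cycle of such arcs, so $\psi$ vanishes on $\delta(Y)$. Thus the whole cut is oriented by $f_3$, and by conservation the arc $e$ exists. At least two arcs enter $Y$, and their values add up to $|f_3(e)|$. So $|f_3(e)|=3$, and the entering values are either $1,2$ or $1,1,1$.

In the first case $\delta(Y)$ is a $3$-cut, so it consists of the edges at an idle vertex. In the second case $Y$ is tight, so by (C) one side of the cut is an $M$-pair. The edge joining this pair has $\psi=0$ by conservation, so both its ends are idle. In both cases $e$ is incident with an idle vertex, contrary to \eqref{e:idle}. Hence no such $Y$ exists. This shows that $O_3$ is strongly connected and that all edges of $F_3$ are deletable in it.

It remains to choose $h$ so that $s_3$ is special at $r$. In case (a) we have $\psi(y)=0$, while $\psi(x)$ and $\psi(m)$ are nonzero. One of $x,m$ enters $r$ and the other leaves it, so one of them is special. Replacing $h$ by $-h$ reverses $x$ and $m$ but not $y$, so it makes the other one special. In case (b), $\psi$ is nonzero on all three edges at $r$, and we choose $h$ with $|h(s_3)|=2$ by Fact~\ref{f:lift}.
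\end{proof}

\subsection{Gluing along $3$-cuts}

We restate the main result and complete its proof.

\medskip\noindent{\bf Theorem~\ref{t:main}.} {\it Every $3$-edge-connected graph $G$ satisfies $F(G)\le 3$.}

\begin{proof}
By Fact~\ref{f:cubic}, we may assume that $G$ is cubic with at least four vertices. We use induction on the number of vertices. If all $3$-cuts are trivial, apply Proposition~\ref{p:rooted} with any vertex $r$, any bijection $c$, and any edges $s_i\in\delta(r)$ with $c(s_i)\ne i$.

Otherwise, let $X$ be inclusion-minimal among the sides of nontrivial $3$-cuts. Both $G/X$ and $G/(V-X)$ are $3$-edge-connected cubic graphs with at least four vertices. By the minimality of $X$, every $3$-cut of $G/(V-X)$ is trivial.

By induction, $G/X$ has strongly connected orientations $O_1',O_2',O_3'$ such that every edge is deletable in one of them. Let $s_i$ be the special edge at the shrunk vertex in $O_i'$. For $e\in\delta(X)$, choose $c(e)$ so that $e$ is deletable in $O'_{c(e)}$. Then $s_{c(e)}\ne e$. Apply Proposition~\ref{p:rooted} with these data to $G/(V-X)$ and its shrunk vertex, and call the resulting orientations $O_1'',O_2'',O_3''$.

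The orientations $O_i'$ and $O_i''$ have the same special edge in $\delta(X)$. After reversing $O_i''$ if necessary, they agree on $\delta(X)$ and combine to an orientation $O_i$ of $G$. Since $s_i$ is the only arc of $\delta(X)$ in its direction, $O_i$ is strongly connected by Lemma~\ref{l:glue}, applied to $X$ or to $V-X$.

Let $e$ be an edge of $G$. If $e\in\delta(X)$, put $i=c(e)$. Otherwise $e$ belongs to just one of the two contractions, and we choose $i$ so that $e$ is deletable there. In either case both contractions of $O_i-e$ are strongly connected, and $s_i\ne e$. By Lemma~\ref{l:glue}, $O_i-e$ is strongly connected.
\end{proof}

\begin{remark}
The Petersen graph has Frank number $3$ \cite{hs}, and so do infinitely many other graphs \cite{quest}. Hence the bound in Theorem~\ref{t:main} cannot be lowered.
\end{remark}

\section*{Discussion}

The proofs in \cite{bb5,gmr} use only the arcs of value $1$ in nowhere-zero flows. Our first two orientations are close to this method, but the third works differently: it deletes edges on which $\psi$ vanishes. This is also what makes the idle vertices harmless, because $O_3$ handles both edges of $C$ at such a vertex at once.

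If Tutte's $3$-flow conjecture holds, then the $5$-edge-connected graph $G/E(C)$ has a nowhere-zero $\Zt$-flow, and idle vertices can be avoided altogether. Lemma~\ref{l:matching} is an unconditional substitute for this conjecture, and it is the only place where Theorem~\ref{t:jafari} is used.

It remains open which graphs need three orientations. Goedgebeur, M\'a\v{c}ajov\'a and Renders \cite{gmr} conjecture that the Petersen graph is the only cyclically $4$-edge-connected one. It would also be useful to know more about the sets of edges that can be made deletable in a single orientation. Recognising them is NP-complete \cite{hs}, but the following natural condition might be sufficient.

\begin{question}
Let $G$ be a $3$-edge-connected graph, and let $S$ be a set of edges that contains at most one edge of each $3$-cut. Does $G$ have an orientation in which every edge of $S$ is deletable?
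\end{question}

\end{document}
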